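\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\eu}{\mathrm e}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}
\newcommand{\Rem}{\mathcal R}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{The constant term in the Szeg\H o limit theorem on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_{\Omega_L}$ be the restriction of a Fourier multiplier to a dilated planar domain $\Omega_L=L\cdot\Omega$. The constant term in the asymptotics of $\tr h(A_{\Omega_L})$ is known for smooth domains and for polygons. We study it on all domains bounded by finitely many rectifiable Jordan curves, and give necessary and sufficient conditions for it to stay bounded and for it to take the same value as in the smooth case. The threshold is half a derivative of the tangent in $L^2$. If the boundary has one-sided tangents and no cusps, the constant term exists if and only if the tangent has a quadratic variation. It is then the sum of a topological term, of corner contributions, and of a new integral against the continuous part of the quadratic variation. On Lipschitz domains the asymptotics extend to smooth test functions. We also obtain three-term asymptotics for all convex bodies in every dimension.
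\end{abstract}

\maketitle

\section{Introduction}

Let $A=\mathcal F^*\sigma\mathcal F$ be a translation-invariant operator on $L^2(\R^d)$ whose symbol $\sigma$ is bounded and integrable. Its kernel is $k(x-y)$, where
\[
k(x):=(2\pi)^{-d}\int_{\R^d}e^{ix\cdot\xi}\sigma(\xi)\,d\xi .
\]
For a bounded measurable set $\Omega$ we form the truncated Wiener--Hopf operator $A_\Omega:=\chi_\Omega A\chi_\Omega$, and we put $\Omega_L:=L\cdot\Omega$ for $L\ge1$. If $h$ is entire and $h(0)=0$, then $h(A_{\Omega_L})$ is trace class. A Szeg\H o limit theorem is a formula of the type
\begin{equation}\label{eq:intro}
\tr h(A_{\Omega_L})=L^dc_d+L^{d-1}c_{d-1}+L^{d-2}c_{d-2}+o(L^{d-2}),\qquad L\to\infty .
\end{equation}

The first two terms go back to Kac \cite{Kac} and Widom \cite{W60,W80}. Sobolev \cite{So} obtained them on piecewise $C^1$ Lipschitz domains, even for non-smooth $h$. The third term is more sensitive to the boundary. Roccaforte \cite{Ro} computed it for smooth domains, and Widom \cite{W85} gave all further terms in that case. Dietlein \cite{Di} treated cubes. The closest work to ours is that of Pfirsch \cite{Pf}. For a polygon in $\R^2$, an entire $h$, and a symbol all of whose derivatives are integrable, he proved \eqref{eq:intro} with error $\mathcal O(L^{-\infty})$. He also found an anomaly: the constant term of a polygon cannot be recovered by approximation with smooth domains.

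For $h(z)=z^2$ and a Gaussian symbol the trace is a heat content. Its expansion has been studied on polygons \cite{BG} and on sets of positive reach \cite{DM}. The geometric quantity behind general $h$ is the volume of an intersection of finitely many translates of $\Omega$. Its first-order behaviour is known for sets of finite perimeter \cite{Ga,KR}. Second-order expansions of such quantities for regular sets appear in \cite{Sv,BESW}.

Our aim is to find the planar domains on which the constant term exists, and to compute it. Theorem~\ref{thm:main} does this for domains with one-sided tangents and no cusps. It contains the main theorem of \cite{Pf}, under a weaker assumption on the symbol, and it covers every convex domain. It also shows that corners are not the only source of the anomaly. Theorem~\ref{thm:rect} applies to arbitrary rectifiable boundaries. It characterises the domains on which the remainder after two terms is bounded, and those on which there is no anomaly. In particular, the formula for smooth domains holds on $C^{1,\alpha}$ domains for $\alpha>1/2$ and can fail for $\alpha=1/2$. Theorems~\ref{thm:smooth} and \ref{thm:highd} concern smooth test functions and higher dimensions.

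The results are stated in Section~\ref{sec:results}. Section~\ref{sec:loops} expresses the trace through volumes of eroded sets, and Section~\ref{sec:erosion} estimates these volumes. Theorem~\ref{thm:rect} is proved in Section~\ref{sec:rect}, Theorem~\ref{thm:main} in Section~\ref{sec:main}, and the two remaining theorems in Section~\ref{sec:graphs}.

We write $\ang x=(1+|x|^2)^{1/2}$, $B_r(x)$ for a closed ball, and $d\omega$ for arc length on the unit circle $\mathbb S$. The space $W^{\infty,1}$ consists of the functions with all derivatives in $L^1$. Constants implied by $\lesssim$ and $\asymp$ do not depend on $L$ or on the length scale $r$.

\section{Results}\label{sec:results}

Except in Theorem~\ref{thm:highd} and Section~\ref{sec:graphs}, we take $d=2$. We call $(\sigma,h)$ a \emph{standard pair} if $h(z)=\sum_{n\ge1}h_nz^n$ is entire, $\sigma\in L^1(\R^2)$, and
\[
|k(x)|\le C_0\ang x^{-p}\qquad\text{for some }p>2 .
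\]
If $\sigma\in W^{\infty,1}$, this holds for every $p$.

\subsection{Notation for the domain and coefficients in the asymptotics}

A non-empty bounded open set $\Omega\subset\R^2$ is \emph{admissible} if $\partial\Omega$ is a disjoint union of finitely many rectifiable Jordan curves and $\Omega$ lies on exactly one side of each. Its Euler characteristic is denoted by $\eu(\Omega)$. We parametrise each curve by arc length, $t\mapsto X(t)$, with $\Omega$ on the left. Let $\tau=X'$ and let $\nu$ be the outer normal. Integrals in $t$ run over all the curves. The regularity of the boundary is measured by
\begin{gather*}
m_\tau(r):=\sup_{|u|\le r}\int|\tau(t+u)-\tau(t)|^2\,dt,\\
\delta_\Omega(s):=|\Omega\cap(\Omega-s)|-|\Omega|+\frac12\int_{\partial\Omega}|s\cdot\nu|,\qquad
\Delta(r):=r^{-2}\int_{\mathbb S}\delta_\Omega(r\omega)\,d\omega .
\end{gather*}
We shall see that $\delta_\Omega\ge0$. The boundary is \emph{chord-arc} if there is an $M$ such that any two points of the same curve are joined by an arc of length at most $M$ times their distance.

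An admissible set is \emph{regulated} if $\tau$ has one-sided limits $\tau_X^\pm$ at every boundary point $X$, and $\tau^+_X\ne-\tau^-_X$. Such a set is Lipschitz, so its boundary is chord-arc. The set $\Xi$ of \emph{corners}, where $\tau_X^+\neq\tau_X^-$, is countable, and it may be dense in $\partial\Omega$. Let $\gamma_X$ be the interior angle at $X$. Let $H^\pm_X$ be the open half-plane to the left of $\R\tau_X^\pm$, and put $V_X:=H_X^-\cap H_X^+$. The tangent sector $C(X)$ equals $V_X$ if $\gamma_X\le\pi$, and $H_X^-\cup H_X^+$ if $\gamma_X>\pi$.

We say that $\partial\Omega$ \emph{has a quadratic variation} if, for every even $g\in C(\mathbb S)$,
\[
Q_r(g):=\frac3{r^3}\int dt\,g(\tau(t))\iint_{[t,t+r]^2}|\tau(u)-\tau(v)|^2\,du\,dv
\]
has a finite limit $Q(g)$ as $r\to0$. The continuous part of $Q$ is
\[
Q^c(g):=Q(g)-\sum_{X\in\Xi}g(\tau_X^-)\,|\tau_X^+-\tau_X^-|^2 .
\]
This definition is modelled on the pathwise notions of F\"ollmer \cite{Fo} and of Russo and Vallois \cite{RV}.

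A \emph{loop} is a tuple $S=(s_0,\dots,s_{n-1})$ of points, where $n\ge1$ and $s_0=s_n:=0$. Let $K=K_S$ be its convex hull and $M_S(\nu):=\max_js_j\cdot\nu$. On the set of all loops we consider the complex measure $\Pi$ whose $n$-point part is
\begin{equation}\label{eq:Pi}
d\Pi(S)=h_n\prod_{j=1}^nk(s_{j-1}-s_j)\,ds_1\cdots ds_{n-1}.
\end{equation}
For a corner $X$, define the area
\begin{equation}\label{eq:RX}
R_X(S):=\begin{cases}
\big|\big((K+H_X^-)\cap(K+H_X^+)\big)\setminus(K+V_X)\big|,&\gamma_X<\pi,\\[1mm]
\big|(K+V_X)\setminus(S+V_X)\big|,&\gamma_X>\pi .
\end{cases}
\end{equation}
The coefficients are built from
\[
a(\nu):=-\int M_S(\nu)\,d\Pi,\qquad b:=\int|K_S|\,d\Pi,\qquad \beta(X):=\int R_X(S)\,d\Pi,
\]
and from the even continuous functions
\[
w(s):=\sum_{m,l\ge1}\frac{m+l}{ml}\,h_{m+l}\,k^{*m}(s)\,k^{*l}(-s),\qquad
q(\omega):=\frac1{12}\int_0^\infty r^3w(r\omega)\,dr ,
\]
where $k^{*m}$ is the $m$-fold convolution power. All these converge absolutely by Section~\ref{sec:loops} and Subsection~\ref{sub:sectors}. Finally, we set
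\begin{equation}\label{eq:c2c1}
c_2:=\frac{|\Omega|}{4\pi^2}\int_{\R^2}h(\sigma(\xi))\,d\xi,\qquad c_1:=\int_{\partial\Omega}a(\nu).
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:main}
For a regulated set $\Omega$ the following statements are equivalent.
\begin{enumerate}[(i)]
\item For every standard pair there is a constant $c_0$ such that
\begin{equation}\label{eq:three}
\tr h(A_{\Omega_L})=L^2c_2+Lc_1+c_0+o(1),\qquad L\to\infty .
\end{equation}
\item The same is true for $h(z)=z^2$ and all real-valued Schwartz symbols.
\item The boundary $\partial\Omega$ has a quadratic variation.
\end{enumerate}
If they hold, then
\begin{equation}\label{eq:c0}
c_0=\eu(\Omega)\,b+\sum_{X\in\Xi}\beta(X)+Q^c(q),
\end{equation}
and the series converges absolutely. If $\tau$ has bounded variation, for instance if $\Omega$ is convex, then (iii) holds and $Q^c=0$. If $\Omega$ is a polygon, the error in \eqref{eq:three} is $\mathcal O(L^{4-2p})$.
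\end{theorem}

For a polygon and $\sigma\in W^{\infty,1}$ the error is therefore $\mathcal O(L^{-\infty})$, which is the expansion of \cite[Thm.~2.1]{Pf}. For a smooth domain only the term $\eu(\Omega)b$ remains, so this is the coefficient found in \cite{Ro}. The next theorem estimates the deviation from that value,
\[
\Rem(L):=\tr h(A_{\Omega_L})-L^2c_2-Lc_1-\eu(\Omega)\,b ,
\]
without any assumption on the tangent.

\begin{theorem}\label{thm:rect}
Let $\Omega$ be admissible. For every standard pair,
\begin{equation}\label{eq:bound}
|\Rem(L)|\le C\int_0^\infty\Delta(r/L)\,r^3\ang r^{-2p}\,dr+C'L^{4-2p},\qquad L\ge1,
\end{equation}
where $C$ does not depend on $\Omega$. Moreover:
\begin{enumerate}[(a)]
\item $\Rem(L)=\mathcal O(1)$ for all standard pairs if and only if $\Delta$ is bounded. This condition implies $m_\tau(r)=\mathcal O(r)$, and for chord-arc boundaries the two conditions are equivalent.
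\item $\Rem(L)\to0$ for all standard pairs if and only if $m_\tau(r)=o(r)$ as $r\to0$.
\end{enumerate}
In both (a) and (b), the geometric condition already follows from the asymptotics for a single standard pair with $h(z)=z^2$ and $\sigma\neq0$ real and radially symmetric.
\end{theorem}

The condition in (b) holds whenever $\tau\in H^{1/2}$. For $C^{1,\alpha}$ boundaries with $1/2<\alpha\le1$ and $\sigma\in W^{\infty,1}$, estimate \eqref{eq:bound} and Lemma~\ref{lem:compare} give $\Rem(L)=\mathcal O(L^{1-2\alpha})$.

\subsection{The radially symmetric case and examples}

For $h(z)=z^2$ and real $\sigma$ we have $b=0$ and $w=2|k|^2$. Together with \eqref{eq:DeltaX} below, this gives the following extension of the explicit formula in \cite{Pf}.

\begin{corollary}
Let $\Omega$ be regulated and let $\partial\Omega$ have a quadratic variation. For a standard pair with $h(z)=z^2$ and $\sigma$ real and radially symmetric,
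\[
c_0=\Big(\frac12\sum_{X\in\Xi}\big[1+(\pi-\gamma_X)\cot\gamma_X\big]+\frac16Q^c(1)\Big)\int_0^\infty r^3k(r)^2\,dr .
\]
\end{corollary}

\begin{remark}
Let $\theta$ be real, continuous and $\pi$-periodic, and put $\tau(t)=e^{i(t+\epsilon\theta(t))}$. Since $\tau(t+\pi)=-\tau(t)$, this is the tangent of a closed curve. For small $\epsilon>0$ the curve is $C^1$-close to a circle, so it bounds a regulated set without corners.
\begin{enumerate}
\item Take $\theta=\sum_jn_j^{-\alpha}\cos(n_jt)$ with $n_j=2^{j!}$ and $0<\alpha\le1/2$. The boundary is $C^{1,\alpha}$, and $m_\tau(1/n_j)\gtrsim n_j^{-2\alpha}$ by Parseval's identity. For $\alpha<1/2$ the remainder is therefore unbounded for some standard pair. For $\alpha=1/2$, the ratio $m_\tau(r)/r$ tends to zero along $r=(n_jn_{j+1})^{-1/2}$ but not along $r=1/n_j$. By Lemma~\ref{lem:compare}, $Q_r(1)$ has no limit, so statement (i) of Theorem~\ref{thm:main} fails.
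\item Let $\theta$ be a Brownian bridge on $[0,\pi]$. For Brownian motion $B$ and an interval $I$, the variable $3r^{-3}\int_Idt\iint_{[t,t+r]^2}(B(u)-B(v))^2$ has mean $|I|$ and variance $\mathcal O(r)$. It converges almost surely along $r=j^{-2}$, and then for $r\to0$ by monotonicity of the integral. A linear drift does not affect the limit, so $Q^c(g)=\epsilon^2\int g(\tau(t))\,dt$. Thus a $C^1$ domain can have a constant term with a non-zero anomaly.
\end{enumerate}
\end{remark}

\begin{remark}
One cannot allow $p=2$. The symbol $\xi_1|\xi|^{-1}e^{-|\xi|}$ has kernel $\mathrm{const}\cdot x_1\ang x^{-3}$. For $h(z)=z^2$ and a polygon, $\Rem(L)=\int\delta_{\Omega_L}|k|^2\gtrsim\log L$, because $\delta_{\Omega_L}$ agrees on a disc of radius $cL$ with a fixed non-zero function that is homogeneous of degree two.
\end{remark}

\subsection{Smooth test functions and higher dimensions}

If $\sigma$ is real, we may take $h\in C^\infty(\R)$ with $h(0)=0$. Only the values of $h$ on a compact interval matter, so we assume that $h$ has compact support and write
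\[
h(z)=\int\hat h(\lambda)\,h^\lambda(z)\,d\lambda,\qquad h^\lambda(z):=e^{i\lambda z}-1 .
\]
The coefficients are then defined by $c_j(h):=\int\hat h(\lambda)c_j(h^\lambda)\,d\lambda$. Convergence of these integrals is part of the following statements.

\begin{theorem}\label{thm:smooth}
Let $\Omega$ be admissible and Lipschitz, let $\sigma\in W^{\infty,1}(\R^2)$ be real, and let $h\in C^\infty(\R)$ with $h(0)=0$. Then
\[
\tr h(A_{\Omega_L})=L^2c_2+Lc_1+\mathcal O\big(1+Lm_\tau(1/L)\big).
\]
Formula \eqref{eq:three} holds if $\Omega$ is regulated and $\partial\Omega$ has a quadratic variation, and also if $m_\tau(r)=o(r)$.
\end{theorem}

\begin{theorem}\label{thm:highd}
Let $d\ge2$ and let $\Omega\subset\R^d$ be bounded and open. Suppose that near each boundary point $\Omega$ is, in suitable Cartesian coordinates, the region above the graph of a compactly supported Lipschitz function $\phi$ with $\nabla\phi\in BV$ or $\nabla\phi\in H^{1/2}$. Let $\sigma\in W^{\infty,1}(\R^d)$ and $h(0)=0$, where either $h$ is entire, or $\sigma$ is real and $h\in C^\infty(\R)$. Then \eqref{eq:intro} holds.
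\end{theorem}

This covers all convex bodies and all $C^{1,\alpha}$ domains with $\alpha>1/2$. The coefficients $c_d$ and $c_{d-1}$ are given by the $d$-dimensional versions of \eqref{eq:c2c1}, and $c_{d-2}$ is computed in local coordinates in Section~\ref{sec:graphs}.

We leave two questions open. For $d\ge3$ we prove only sufficiency. For planar sets that are not regulated, we decide when $\Rem$ is bounded and when it tends to zero, but not when it has some other limit.

\subsection{Strategy of the proofs}

As in \cite{Kac,W60,Ro}, the trace is written as an integral over loops $S$ of the area of the set of $x$ with $x+S\subset\Omega$. The new ingredient is Proposition~\ref{prop:erosion}. It compares this area with an Euler characteristic integral that can be evaluated exactly. The error is non-negative and is bounded by the errors for pairs of points, which are the values of $\delta_\Omega$. Hence the test function $z^2$ controls all others.

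Where the boundary is nearly flat, the error comes from a single edge of $K_S$. Baxter's cyclic permutation argument \cite{Ba} then produces the function $w$, and Crofton's formula converts $\delta_\Omega$ into the quadratic variation. For smooth $h$ the loop expansion is not available. There we expand the local density of the trace in the function whose graph is the boundary.

\section{Traces as integrals over loops}\label{sec:loops}

Fix a standard pair. Let $\Pi^*$ be defined by \eqref{eq:Pi} with $|h_n|$ and $C_0\ang\cdot^{-p}$ in place of $h_n$ and $k$. This measure is positive and rotation invariant, and it dominates $|\Pi|$. The \emph{reflection} $S\mapsto(-s_{n-j})_j$ preserves $\Pi$ and replaces $K_S$ by $-K_S$.

We discard the null set of loops with repeated points or with three collinear points. Let $\mathcal E(S)$ be the list of edge vectors of $K_S$, oriented counterclockwise. It consists of $\pm s_1$ if $n=2$ and is empty if $n=1$. Put $\Omega\ominus S:=\{x:x+S\subset\Omega\}$.

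\begin{lemma}\label{lem:loops}
\begin{enumerate}[(i)]
\item For measurable $g\ge0$,
\[
\int\sum_{i<j}g(s_j-s_i)\,d\Pi^*\lesssim\int g(s)\ang s^{-2p}\,ds .
\]
In particular, $\int_{\{\diam S\ge R\}}(\diam S)^2\,d\Pi^*\lesssim\ang R^{4-2p}$ for $R\ge0$.
\item We have $\tr h(A_\Omega)=\int|\Omega\ominus S|\,d\Pi$ and $\int d\Pi=(2\pi)^{-2}\int h\circ\sigma$.
\item We have $|w(s)|\lesssim\ang s^{-2p}$. If $g$ is measurable and $|g(s)|\lesssim\ang s^2$, then
\[
\int\sum_{e\in\mathcal E(S)}g(e)\,d\Pi=\int g(s)w(s)\,ds .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p>2$, we have $\ang\cdot^{-p}*\ang\cdot^{-p}\lesssim\ang\cdot^{-p}$. Under the $n$-point part of $\Pi^*$, the density of $s_j-s_i$ is $|h_n|$ times a product of two convolution powers, of orders $j-i$ and $n-j+i$. It is therefore at most $|h_n|C^n\ang s^{-2p}$. As $h$ is entire, summation gives (i). The bound on $w$ follows in the same way.

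For (ii), substitute $x_j=x+s_j$ in $\tr A_\Omega^n=\int_{\Omega^n}k(x_0-x_1)\cdots k(x_{n-1}-x_0)$, and note that $k^{*n}(0)=(2\pi)^{-2}\int\sigma^n$.

For the identity in (iii) we follow \cite{Ba}. Fix $n$, and indices $i,j$ with $j-i\equiv m\pmod n$ and $1\le m<n$. The pair $(s_i,s_j)$ is an oriented edge of $K_S$ if and only if all other points lie to the left of the line from $s_i$ to $s_j$. Fix $s=s_j-s_i$. The weight of the $m$ increments from $s_i$ to $s_j$ is invariant under cyclic permutations. Almost surely, exactly one cyclic permutation keeps the path on the left, namely the one that starts at the rightmost point. The same applies to the other $n-m$ increments. The resulting density is
\[
h_n\,\frac{k^{*m}(-s)\,k^{*(n-m)}(s)}{m(n-m)} .
\]
There are $n$ choices of $i$, and the sum over $m$ and $n$ is $w(s)$.
\end{proof}

For admissible $\Omega$ define
\begin{equation}\label{eq:R}
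R_\Omega(S):=|\Omega\ominus S|-|\Omega|+\int_{\partial\Omega}M_S(\nu)-\eu(\Omega)|K_S| .
\end{equation}
It vanishes for $n=1$. It equals $\delta_\Omega(s_1)$ for $n=2$, because $\int_{\partial\Omega}\nu=0$. By Lemma~\ref{lem:loops},
\begin{equation}\label{eq:exact}
\Rem(L)=\int R_{\Omega_L}(S)\,d\Pi .
\end{equation}
If $c>0$ is fixed and $\diam S\ge cL$, then each term in \eqref{eq:R} for $\Omega_L$ is $\mathcal O((\diam S)^2)$. Hence
\begin{equation}\label{eq:tail}
\int_{\{\diam S\ge cL\}}|R_{\Omega_L}(S)|\,d\Pi^*\lesssim L^{4-2p}.
\end{equation}

\section{Area estimates for eroded sets}\label{sec:erosion}

Let $\Omega$ be admissible. For a segment $I$ let $N(I):=\#(I\cap\partial\Omega)$. The area formula gives
\begin{equation}\label{eq:area}
\int N([x,x+s])\,dx=\int_{\partial\Omega}|s\cdot\nu| .
\end{equation}
A continuous function of one variable has only countably many local extreme values. So for almost every $x$ the intersection is finite, avoids the endpoints, and consists of points where the curve passes from one side of the segment to the other. Since $\chi_\Omega$ is the winding number of $\partial\Omega$, it changes its value at each of these points. Thus $N$ is odd exactly when one endpoint lies in $\Omega$ and the other does not. Such $x$ form a set of area $2|\Omega|-2|\Omega\cap(\Omega-s)|$, and therefore
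\begin{equation}\label{eq:delta}
\delta_\Omega(s)=\int\half{N([x,x+s])}\,dx .
\end{equation}
In particular $\delta_\Omega\ge0$, the function $r^2\Delta(r)$ is non-decreasing, and $\Delta(r)\le2|\partial\Omega|/r$.

Let $r_\Omega$ be the smallest diameter of a boundary curve. Consider a loop with $n\ge3$ and $\diam S<r_\Omega$, and put $K_x:=x+K_S$. For almost every $x$, the set $\partial\Omega\cap K_x$ consists of $N_K(x)/2$ disjoint crosscuts of $K_x$, where $N_K(x):=\#(\partial K_x\cap\partial\Omega)$. They divide $K_x$ into $N_K(x)/2+1$ cells, each a topological disc. Let $n_{\rm in}(x)$ be the number of cells in $\Omega$ and $n_{\rm out}(x)$ the number of the other, outer, cells. We define
\[
\varrho_\Omega(x,S):=n_{\rm out}(x)-\mathbf 1_{\{x+S\not\subset\Omega\}},\qquad N_{ij}(x):=N([x+s_i,x+s_j]).
\]

\begin{proposition}\label{prop:erosion}
In this situation $R_\Omega(S)=\int\varrho_\Omega(x,S)\,dx$ and
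\begin{equation}\label{eq:pointwise}
0\le\varrho_\Omega(x,S)\le\sum_{i<j}\half{N_{ij}(x)}\qquad\text{for almost every }x .
\end{equation}
Consequently, for every loop with $\diam S<r_\Omega$,
\begin{equation}\label{eq:key}
0\le R_\Omega(S)\le\sum_{i<j}\delta_\Omega(s_j-s_i).
\end{equation}
\end{proposition}

\begin{proof}
\emph{The inequality.} If a point of $x+S$ lies outside $\Omega$, then there is an outer cell. This is the lower bound.

Call an interval of a segment a \emph{gap} if it lies outside $\Omega$ and is bounded by two consecutive points of $\partial\Omega$. A segment has at most $\half N$ gaps. It has exactly $N/2-1$ if $N\ge2$ and both endpoints lie outside $\Omega$.

An outer cell without points of $x+S$ meets $\partial K_x$ in an arc that contains no vertex, so it contains a gap of an edge. Suppose that $l\ge1$ outer cells do contain points of $x+S$. Choose one such point in each, and join the first point to the others. These $l-1$ segments have both endpoints outside $\Omega$, and $N\ge2$. Now $\varrho_\Omega$ is at most the number of gaps on edges plus the number of joining segments, and each pair $i<j$ contributes at most $\half{N_{ij}}$ to that sum. If $l=0$, the gaps alone suffice. This proves \eqref{eq:pointwise}.

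\emph{The identity.} We have $\varrho_\Omega=\mathbf 1_{\{x+S\subset\Omega\}}+N_K/2-n_{\rm in}$. By \eqref{eq:area},
\[
\frac12\int N_K\,dx=\frac12\sum_{e\in\mathcal E(S)}\int_{\partial\Omega}|e\cdot\nu|=\int_{\partial\Omega}\big(M_S(\nu)+M_S(-\nu)\big).
\]
So it remains to prove
\begin{equation}\label{eq:kin}
\int n_{\rm in}\,dx=|\Omega|+\int_{\partial\Omega}M_S(-\nu)+\eu(\Omega)|K_S| .
\end{equation}

For a polygon, $n_{\rm in}(x)$ is the Euler characteristic of $K_x\cap\overline\Omega$, and \eqref{eq:kin} is the classical translative kinematic formula; see \cite{SW}. Indeed, for a triangle, a segment or a point $T$, the integral of the Euler characteristic of $K_x\cap T$ is the area of $T+(-K_S)$. By Minkowski's formula this is the right-hand side of \eqref{eq:kin} for $T$, where a segment is counted with both of its sides. Both expressions are additive, so a triangulation gives the claim.

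For general $\Omega$ we approximate. The conformal map $F$ of the unit disc onto the interior of a rectifiable Jordan curve has $F'\in H^1$, and its boundary function is absolutely continuous \cite[Thms.~3.11, 3.12]{Du}. Hence the analytic Jordan curves $t\mapsto F(\rho e^{it})$ converge to the given curve in $W^{1,1}$ as $\rho\uparrow1$. Inscribing fine polygons in them, we obtain admissible polygons $\Omega^{(m)}$ whose parametrised boundaries converge to $\partial\Omega$ in $W^{1,1}$. The right-hand side of \eqref{eq:kin} converges, and $\int N_K^{(m)}\to\int N_K$.

Crossings persist under uniform perturbations, so $\liminf N_K^{(m)}\ge N_K$ almost everywhere. It follows that $N_K^{(m)}\to N_K$ in $L^1$. Along a subsequence, for almost every $x$, we then have $N_K^{(m)}(x)=N_K(x)$ for large $m$. For such $x$ and large $m$, each crossing of $\partial K_x$ by $\partial\Omega$ corresponds to exactly one crossing by $\partial\Omega^{(m)}$, at a nearby parameter value. The crosscuts thus pair corresponding points, and $n^{(m)}_{\rm in}(x)=n_{\rm in}(x)$. Finally, $n_{\rm in}^{(m)}\le N_K^{(m)}/2+\chi_B$ for a fixed disc $B$. The generalised dominated convergence theorem gives \eqref{eq:kin}.

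Integrating \eqref{eq:pointwise} and using \eqref{eq:delta} yields \eqref{eq:key} for $n\ge3$. For $n\le2$ it is immediate.
\end{proof}

\section{Proof of Theorem~\ref{thm:rect}}\label{sec:rect}

\subsection{Comparison of the regularity conditions}

We parametrise oriented lines $\Lambda$ by their direction $\omega$ and signed distance $y$ from the origin, and put $d\Lambda=d\omega\,dy$. For a finite set $Z\subset\Lambda\cap\partial\Omega$ define
\[
J(Z,r):=\int_\Lambda\half{\#(Z\cap[x,x+r\omega])}\,dx,\qquad
J'(Z,r):=\int\half{\#(Z\cap X([t,t+r]))}\,dt .
\]
By \eqref{eq:delta},
\begin{equation}\label{eq:mu}
\mu_r(g):=r^{-2}\int_{\mathbb S}g(\omega)\delta_\Omega(r\omega)\,d\omega=r^{-2}\int g(\omega)J(\Lambda\cap\partial\Omega,r)\,d\Lambda ,
\end{equation}
and $\mu_r(1)=\Delta(r)$.

Let $\Gamma=X([t,t+r])$ be an arc whose chord has length $c$. By Crofton's formula, $\int\#(\Lambda\cap\Gamma)\,d\Lambda=4r$. Almost every line meets $\Gamma$ an odd number of times exactly when it meets the chord. Hence
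\begin{equation}\label{eq:crofton}
\int\half{\#(\Lambda\cap\Gamma)}\,d\Lambda=2(r-c),\qquad r^2-c^2=\frac12\iint_{[t,t+r]^2}|\tau(u)-\tau(v)|^2\,du\,dv ,
\end{equation}
where the second identity follows from $c^2=|\int_t^{t+r}\tau|^2$. In particular,
\begin{equation}\label{eq:E}
\int J'(\Lambda\cap\partial\Omega,r)\,d\Lambda=2\int\big(r-|X(t+r)-X(t)|\big)\,dt\asymp r^2Q_r(1).
\end{equation}

\begin{lemma}\label{lem:compare}
For small $r$,
\[
Q_r(1)\lesssim m_\tau(r)/r\lesssim Q_{4r}(1),\qquad Q_r(1)\lesssim\Delta(2r).
\]
If $\partial\Omega$ is chord-arc, then $\Delta(r)\lesssim m_\tau(r)/r$. If $m_\tau(r)=o(r)$, then $\partial\Omega$ is chord-arc.
\end{lemma}

\begin{proof}
Let $D(u):=\|\tau(\cdot+u)-\tau\|_{L^2}$. Then $Q_r(1)=6r^{-3}\int_0^r(r-u)D(u)^2\,du$, which gives the first inequality. Averaging $D(u)\le D(v)+D(u+v)$ over $v\in(0,r)$ gives
\begin{equation}\label{eq:average}
m_\tau(r)\le\frac4r\int_0^{2r}D(v)^2\,dv ,
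\end{equation}
and hence the second one. Subadditivity of $D$ also gives $m_\tau(Rr)\lesssim\ang R^2m_\tau(r)$.

Let $Z_r$ be the set of points of $Z$ that have another point of $Z$ within distance $r$. A window of length $r$ that contains at least two points of $Z$ contains only points of $Z_r$. On the other hand, each point of $Z_r$ shares a window of length $2r$ with another point for a set of window positions of measure at least $r$. As $\half N\ge N/3$ for $N\ge2$, we get
\[
J(Z,r)\le\tfrac r2\#Z_r,\qquad J(Z,2r)\ge\tfrac r3\#Z_r .
\]
The same holds for $J'$ and the set $Z_r'$ defined with arc length. Since $Z'_r\subset Z_r$, we have $J'(Z,r)\lesssim J(Z,2r)$. For a chord-arc boundary and small $r$ we also have $Z_r\subset Z'_{Mr}$, so $J(Z,r)\lesssim J'(Z,2Mr)$. Integrating over $\Lambda$ and using \eqref{eq:mu} and \eqref{eq:E} proves both bounds involving $\Delta$.

If $m_\tau(r)=o(r)$, then the middle integral in \eqref{eq:E} is $o(r^2)$. Its integrand is non-negative and $2$-Lipschitz in $t$, so it is $o(r)$ uniformly. Thus short arcs are at most twice as long as their chords. By compactness and injectivity the curves are chord-arc.
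\end{proof}

\subsection{Conclusion}

Split the integral \eqref{eq:exact} at $\diam S=Lr_\Omega$. Estimates \eqref{eq:key} and \eqref{eq:tail} and Lemma~\ref{lem:loops}(i) give
\[
|\Rem(L)|\le C\int\delta_{\Omega_L}(s)\ang s^{-2p}\,ds+C'L^{4-2p}.
\]
Since $\delta_{\Omega_L}(s)=L^2\delta_\Omega(s/L)$, this is \eqref{eq:bound}. The function $r^3\ang r^{-2p}$ is integrable. So $\Rem$ is bounded if $\Delta$ is, and $\Rem(L)\to0$ if $\Delta(r)\to0$ as $r\to0$.

Conversely, let $h(z)=z^2$ and let $\sigma\ne0$ be real and radial. Then $k$ is real and radial, and it has no zeros on some interval $[r_0,r_1]$ with $0<r_0<r_1$. By \eqref{eq:exact} and the monotonicity of $r^2\Delta(r)$,
\[
\Rem(L)=\int_0^\infty\Delta(r/L)\,r^3k(r)^2\,dr\gtrsim\Delta(r_0/L).
\]
Thus $\Delta$ is bounded if $\Rem$ is, and $\Delta(r)\to0$ if $\Rem(L)\to0$. Lemma~\ref{lem:compare} translates these conditions into the stated conditions on $m_\tau$. \qed

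\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\Omega$ be regulated. Each of the statements (i), (ii), (iii) implies that $\Delta$ is bounded, by Theorem~\ref{thm:rect} or Lemma~\ref{lem:compare}. The same is true if $\tau$ has bounded variation, since then $m_\tau(r)\lesssim r$. We may therefore assume throughout this section that $\Delta$, $Q_r(1)$ and $m_\tau(r)/r$ are bounded.

For $0<\eta<1/10$, choose a finite set $\mathcal X_\eta\subset\partial\Omega$ that cuts the boundary into open arcs $\Gamma_i$ on which any two values of $\tau$ make an angle of at most $\eta$. This is possible because $\tau$ has one-sided limits. Every corner belongs to $\mathcal X_\eta$ once $\eta$ is small enough. Let $\tau_i$ be one value of $\tau$ on $\Gamma_i$. We write $\varepsilon(\eta)$ for quantities that tend to zero with $\eta$, uniformly in small $r$ and large $L$. The symbol $o(1)$ refers to $r\to0$ or $L\to\infty$ with $\eta$ fixed.

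\subsection{Sectors}\label{sub:sectors}

The definition of $\varrho$ and the proof of \eqref{eq:pointwise} apply to the sector $C(X)$. If $\gamma_X<\pi$, then $\varrho_{C(X)}$ is the indicator of the event that $K_x$ meets $-H_X^+$ and $-H^-_X$ but not $-V_X$. If $\gamma_X>\pi$, it is the indicator of the event that $K_x$ meets $-V_X$ but $x+S$ does not. Comparing with \eqref{eq:RX}, we find
\[
\int\varrho_{C(X)}(x,S)\,dx=R_X(S).
\]
The integrand vanishes unless $K_x$ meets both sides of the sector. So $R_X(S)\lesssim(\diam S)^2$ for each fixed $X$.

Define $\delta_X(s)$ by \eqref{eq:delta} for the sector, so that $\delta_X(s)=R_X((0,s))$. It is the area of the triangle cut off from $V_X$ by a chord equal to $\pm s$, or zero if there is no such chord. Put $\mu_X(g):=\int_{\mathbb S}g\,\delta_X\,d\omega$. With $\vartheta=|\pi-\gamma_X|$,
\begin{equation}\label{eq:DeltaX}
\mu_X(1)=\int_0^\vartheta\frac{\sin\varphi\,\sin(\vartheta-\varphi)}{\sin\vartheta}\,d\varphi=\frac{1-\vartheta\cot\vartheta}2=\frac{1+(\pi-\gamma_X)\cot\gamma_X}2 .
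\end{equation}
If $X$ is not a corner, then $C(X)$ is a half-plane and we have $R_X=0$ and $\delta_X=0$.

As $r\to0$, the pairs $(u,v)$ that lie on opposite sides of a point $X$ contribute $g(\tau_X^-)|\tau_X^+-\tau_X^-|^2$ to $Q_r(g)$. Hence $\sum_X|\tau^+_X-\tau^-_X|^2<\infty$. By \eqref{eq:DeltaX}, also $\sum_X\mu_X(1)<\infty$. Rotation invariance of $\Pi^*$, \eqref{eq:pointwise} and Lemma~\ref{lem:loops}(i) now give
\begin{equation}\label{eq:sumX}
\sum_X\int R_X\,d\Pi^*\le\sum_X\int\sum_{i<j}\delta_X(s_j-s_i)\,d\Pi^*\lesssim\sum_X\mu_X(1)<\infty .
\end{equation}

\subsection{The quadratic variation}

\begin{lemma}\label{lem:qv}
For every even $g\in C(\mathbb S)$,
\[
\lim_{r\to0}\Big(\mu_r(g)-\frac16Q_r(g)\Big)=\sum_{X\in\Xi}\Big(\mu_X(g)-\frac16g(\tau_X^-)|\tau_X^+-\tau_X^-|^2\Big).
\]
If $\tau$ has bounded variation, then $Q$ exists and $Q^c=0$.
\end{lemma}

\begin{proof}
Put $\Delta_i(r):=r^{-2}\int J(\Lambda\cap\Gamma_i,r)\,d\Lambda$ and
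\[
P_i(r):=\frac6{r^3}\int_0^r(r-u)\int_{X(t),X(t+u)\in\Gamma_i}|\tau(t+u)-\tau(t)|^2\,dt\,du .
\]
The sums $\sum_i\Delta_i(r)\le\Delta(r)$ and $\sum_iP_i(r)\le Q_r(1)$ are bounded independently of $\eta$. We sort the pairs $(u,v)$ in $Q_r$ according to whether they lie on the same arc. Windows that overlap the end of an arc contribute $o(1)$ to the same-arc part. Therefore
\begin{equation}\label{eq:Qsplit}
Q_r(g)=\sum_ig(\tau_i)P_i(r)+\sum_{X\in\mathcal X_\eta}g(\tau_X^-)|\tau_X^+-\tau_X^-|^2+\varepsilon(\eta)+o(1).
\end{equation}
If $\tau$ has bounded variation, then $\sum_iP_i(r)\lesssim\eta\operatorname{Var}\tau$. This proves the last assertion.

For small $r$, a segment of length $r$ meets at most two arcs. If it meets two, they share an endpoint $X$ at distance $\mathcal O(r)$ from the segment. Let $N_i$ count the intersections with $\Gamma_i$. Then $\half N-\sum_i\half{N_i}$ equals $1$ if two of the $N_i$ are odd, and $0$ otherwise. After magnification by $1/r$ about $X$, the two arcs converge to the sides of $C(X)$. So the area of the set of $x$ for which both counts are odd, divided by $r^2$, is bounded and tends to $\delta_X(\omega)$ for almost every $\omega$. Moreover, a line can meet $\Gamma_i$ twice only if its direction is within $\eta$ of $\pm\tau_i$. Hence
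\begin{equation}\label{eq:musplit}
\mu_r(g)=\sum_ig(\tau_i)\Delta_i(r)+\sum_{X\in\mathcal X_\eta}\mu_X(g)+\varepsilon(\eta)+o(1).
\end{equation}

It remains to compare $\Delta_i$ with $P_i$. A subarc of $\Gamma_i$ of length $r$ has a chord of length at least $r\cos\eta$. So \eqref{eq:crofton} gives
\[
r^{-2}\int J'(\Lambda\cap\Gamma_i,r)\,d\Lambda=\tfrac16\big(1+\mathcal O(\eta^2)\big)P_i(r)+o(1).
\]
Suppose that $Z=\Lambda\cap\Gamma_i$ has at least two points. Then the orthogonal projection onto $\Lambda$ is monotone along $\Gamma_i$, with speed between $\cos\eta$ and $1$. Extending it affinely beyond $\Gamma_i$ and changing variables, we get
\[
\cos\eta\;J'(Z,r)\le J(Z,r)\le J'(Z,r/\cos\eta).
\]
Each function $r^3P_i(r)$ is non-decreasing, and the derivative of their sum is at most $6rm_\tau(r)\lesssim r^2$. Thus $\sum_i|P_i(r/\cos\eta)-P_i(r)|\lesssim\eta^2$. Altogether,
\[
\sum_i\big|\Delta_i(r)-\tfrac16P_i(r)\big|\le C\eta^2+o(1).
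\]
Combine this with \eqref{eq:Qsplit} and \eqref{eq:musplit}, and let first $r\to0$ and then $\eta\to0$.
\end{proof}

\subsection{Reduction to pairs of points and corners}

\begin{proposition}\label{prop:reduce}
For every standard pair, as $L\to\infty$,
\[
\Rem(L)=\frac12\int w\,\delta_{\Omega_L}\,ds+\sum_{X\in\Xi}\Big(\beta(X)-\frac12\int w\,\delta_X\,ds\Big)+o(1).
\]
\end{proposition}

\begin{proof}
Put $\widetilde R_{\Omega_L}(S):=R_{\Omega_L}(S)-\frac12\sum_{e\in\mathcal E(S)}\delta_{\Omega_L}(e)$, and define $\widetilde R_X$ in the same way. Both vanish for $n\le2$, so we consider only loops with $n\ge3$. By \eqref{eq:exact} and Lemma~\ref{lem:loops}(iii), we have to show that
\begin{equation}\label{eq:goal}
\int\widetilde R_{\Omega_L}\,d\Pi\longrightarrow\sum_{X\in\Xi}\int\widetilde R_X\,d\Pi .
\end{equation}

\emph{Step 1: removing degenerate loops.} Let $G_\eta$ be the set of loops with $\diam S\le1/\eta$ in which every triangle formed by three of the points has all angles greater than $2\eta$. This set is invariant under rotations and under the reflection, and $n$ is bounded on it. It exhausts almost all loops as $\eta\to0$. By \eqref{eq:key}, \eqref{eq:tail} and averaging over rotations,
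\[
\int_{G_\eta^c}|\widetilde R_{\Omega_L}|\,d\Pi^*\lesssim(\sup\Delta)\int_{G_\eta^c}\sum_{i<j}|s_j-s_i|^2\,d\Pi^*+L^{4-2p}=\varepsilon(\eta)+o(1).
\]
In view of \eqref{eq:sumX}, it suffices to prove for fixed $\eta$ that
\begin{equation}\label{eq:goal2}
\int_{G_\eta}\widetilde R_{\Omega_L}\,d\Pi\longrightarrow\sum_{X\in\mathcal X_\eta}\int_{G_\eta}\widetilde R_X\,d\Pi .
\end{equation}

\emph{Step 2: a pointwise form.} Let $L$ be large and let $I$ be an oriented segment of length at most $1/\eta$. All points of $I\cap\partial\Omega_L$ lie on a boundary arc of bounded length. Put $N^+(I):=\half{N(I)}$ if the first of these points along $I$ precedes the last one on that arc, and $N^+(I):=0$ otherwise. The values of $N^+$ for the two orientations of $I$ add up to $\half{N(I)}$. Define
\[
\widetilde\varrho(x,S):=\varrho_{\Omega_L}(x,S)-\sum_IN^+(I),
\]
where $I$ runs over the counterclockwise edges of $K_x$. The reflection reverses all edge vectors. Hence, by Proposition~\ref{prop:erosion} and \eqref{eq:delta},
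\[
\int_{G_\eta}\widetilde R_{\Omega_L}\,d\Pi=\int_{G_\eta}\int\widetilde\varrho(x,S)\,dx\,d\Pi .
\]
The same identity holds for the sectors.

\emph{Step 3: flat pieces do not contribute.} Let $S\in G_\eta$. Suppose that on $K_x$ the set $\Omega_L$ coincides, after a rotation, with $\{y_2>\phi(y_1)\}$, where $|\phi'|\le\tan\eta$. We claim that $\widetilde\varrho(x,S)=0$.

Let the lower boundary of $K_x$ be the graph of the convex function $l$. At most one lower edge has inclination in $[-\eta,\eta]$, for otherwise two consecutive edges would form a triangle with an angle of at most $\eta$. Call this edge $I_0$. The function $l-\phi$ is strictly decreasing to the left of $I_0$ and strictly increasing to its right. If there is no such edge, let $I_0$ be the vertex at which $l-\phi$ is minimal. The components of $K_x\setminus\Omega_L$ correspond to those of $\{l\le\phi\}$, and therefore to those of $I_0\setminus\Omega_L$. So
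\[
n_{\rm out}=\half{N(I_0)}+\mathbf 1_{\{\text{an endpoint of }I_0\text{ lies outside }\Omega_L\}} .
\]

If the endpoints of $I_0$ lie in $\Omega_L$, then so does $x+S$. This is clear when $I_0$ is a vertex. When $I_0$ is an edge, the angle condition shows that every point of $x+S$ off $I_0$ is seen from the left endpoint in a direction of inclination between $\eta$ and $\pi-3\eta$, so it lies above the graph. We conclude that $\varrho_{\Omega_L}(x,S)=\half{N(I_0)}$.

Both $I_0$ and the boundary are oriented from left to right, so $N^+(I_0)=\half{N(I_0)}$. An upper edge with $N\ge2$ is oriented from right to left and has $N^+=0$. All remaining edges have $N\le1$. This proves the claim.

\emph{Step 4: the points of $\mathcal X_\eta$.} By the chord-arc property there is a $T=T(\eta,\Omega)$ such that Step 3 applies whenever $x$ lies outside the discs $B_T(LX)$, $X\in\mathcal X_\eta$. Enlarging $T$, we may assume that it also applies to each sector $C(X)$ outside $B_T(0)$. For large $L$ the discs are disjoint.

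On bounded sets, the two arcs of $\partial\Omega_L-LX$ converge to the sides of $C(X)$, and their tangents converge uniformly. Suppose that no $s_j-s_i$ is parallel to $\tau_X^\pm$. For large $L$ we then have $N_{ij}\le2$ on $B_T(LX)$. Moreover, for almost every $x\in B_T(0)$, the crossing pattern of $K_{LX+x}$ is eventually that of $K_x$ with the sector. So $\int_{B_T(LX)}\widetilde\varrho\,dx$ converges to the corresponding integral for $C(X)$.

These integrals are bounded uniformly in $L$ and $S\in G_\eta$. Indeed, $|\widetilde\varrho|\le\sum_{i<j}N_{ij}$, and the length of $\partial\Omega_L$ in $B_{T+1/\eta}(LX)$ is bounded. Dominated convergence gives \eqref{eq:goal2}, and with it \eqref{eq:goal}.
\end{proof}

\subsection{Complete asymptotics}

Assume (iii). By Lemma~\ref{lem:qv}, $\mu_r\to\frac16Q^c+\sum_X\mu_X$ on even continuous functions. Dominated convergence gives
\[
\frac12\int w\,\delta_{\Omega_L}\,ds=\frac12\int_0^\infty r^3\mu_{r/L}\big(w(r\,\cdot)\big)\,dr\longrightarrow Q^c(q)+\frac12\sum_{X\in\Xi}\int w\,\delta_X\,ds .
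\]
Proposition~\ref{prop:reduce} now yields (i) and \eqref{eq:c0}. The series converges absolutely by \eqref{eq:sumX}.

Clearly (i) implies (ii). Assume (ii). Then $\int k^2\delta_{\Omega_L}$ converges for every real even $k\in C_c^\infty$. By polarisation, $\int F\delta_{\Omega_L}$ converges for every even $F\in C^\infty_c$. Since $\Delta$ is bounded, this extends to all even $F\in C_c$. Fix an even continuous $g\ge0$ on $\mathbb S$. For $u\in C_c(0,\infty)$, the limit
\[
\lim_{L\to\infty}\int_0^\infty u(r)\,r^3\mu_{r/L}(g)\,dr
\]
exists and defines a measure on $(0,\infty)$. Replacing $L$ by a multiple shows that this measure is homogeneous, so it equals $c\,r^3\,dr$ for a constant $c$.

The function $r^2\mu_r(g)$ is non-decreasing. Taking $u\ge0$ supported in $[1,1+\epsilon]$, and then in $[1-\epsilon,1]$, we obtain
\[
(1-\epsilon)^2c\le\liminf_{r\to0}\mu_r(g)\le\limsup_{r\to0}\mu_r(g)\le(1+\epsilon)^2c .
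\]
So $\mu_r(g)$ converges, and Lemma~\ref{lem:qv} gives (iii). The same lemma contains the statement about bounded variation.

Finally, let $\Omega$ be a polygon, and let $\diam S\le cL$ with $c$ small. The function $\varrho_{\Omega_L}(\cdot,S)$ vanishes unless $K_x$ meets two adjacent sides. In that case it agrees with the function for the sector at their common vertex. Together with \eqref{eq:delta} for $n=2$, this gives $R_{\Omega_L}(S)=\sum_XR_X(S)$. The remaining loops contribute $\mathcal O(L^{4-2p})$, by \eqref{eq:tail} and Lemma~\ref{lem:loops}(i). \qed

\section{Proof of Theorems~\ref{thm:smooth} and \ref{thm:highd}}\label{sec:graphs}

Let $d\ge2$ and $\sigma\in W^{\infty,1}(\R^d)$. We define $\Pi$, $a$, $c_d$ and $c_{d-1}$ as before. Until the last subsection $h$ is entire. From now on $N$ denotes an arbitrarily large exponent.

\subsection{The local density}

For measurable $u:\R^d\to[0,1]$ put
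\[
f(u;x):=\sum_{n\ge1}h_n\big[(Au)^{n-1}A\big](x,x)=\int\prod_{j=1}^{n-1}u(x+s_j)\,d\Pi .
\]
Then $\tr h(A_\Omega)=\int_\Omega f(\chi_\Omega;x)\,dx$, and $f(1;x)=f_\infty:=(2\pi)^{-d}\int h\circ\sigma$.

\begin{lemma}\label{lem:density}
There is a kernel $f'(u;x,y)$, continuous in $y$, such that, with $u_\theta=u_0+\theta(u_1-u_0)$,
\begin{gather*}
\partial_\theta f(u_\theta;x)=\int f'(u_\theta;x,y)(u_1-u_0)(y)\,dy,\qquad |f'(u;x,y)|\le D_N\ang{x-y}^{-N},\\
|f'(u_1;x,y)-f'(u_0;x,y)|\le D_N\ang{x-y}^{-N}\int|u_1-u_0|(z)\ang{x-z}^{-N}\,dz .
\end{gather*}
If $\sigma$ is real and $h=h^\lambda$, then $D_N$ grows at most polynomially in $\lambda$.
\end{lemma}

\begin{proof}
The kernel of $(Au)^mA$ is continuous and bounded by $C_N^{m+1}\ang{x-y}^{-N}$. The first derivative of $f$ in $u$ is a sum of products of two such kernels, with arguments $(x,y)$ and $(y,x)$. The second derivative is a sum of products of three, along the triangle $x,y,z$. This proves the bounds for entire $h$.

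For $h=h^\lambda$ put $B_\lambda:=e^{i\lambda Au}A$. Then $f(u;x)=i\int_0^\lambda B_\mu(x,x)\,d\mu$. By Duhamel's formula, the derivative of $B_\lambda$ in the direction $\dot u$ is $i\int_0^\lambda B_{\lambda-\mu}\dot uB_\mu\,d\mu$. It therefore suffices to show that $|B_\lambda(x,y)|\lesssim\ang\lambda^{N+1}\ang{x-y}^{-N}$.

The operator $T=u^{1/2}Au^{1/2}$ is self-adjoint, and its iterated commutators with a coordinate function are bounded uniformly in $u$. Hence the $m$-fold commutator of $e^{i\mu T}$ with that coordinate has norm $\mathcal O(\ang\mu^m)$. We have
\[
B_\lambda(x,y)=k(x-y)+i\int_0^\lambda d\mu\int k(x-z)\big[u^{1/2}e^{i\mu T}u^{1/2}k(\cdot-y)\big](z)\,dz .
\]
Multiply by $(x_j-y_j)^N$, and distribute this factor by the multinomial formula among the two copies of $k$ and the commutators of $e^{i\mu T}$. The Cauchy--Schwarz inequality gives the required bound.
\end{proof}

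All constants below depend on $h$ only through a factor $D_N$.

For a Lipschitz function $\psi$ on $\R^{d-1}$ let $U_\psi$ be the region above its graph. All such functions will have a common Lipschitz bound. Define
\begin{align*}
\LL(\psi)&:=\int_{\psi(0)}^\infty\big[f(\chi_{U_\psi};(0,x_d))-f_\infty\big]\,dx_d,\\
\ell(\psi;y)&:=-\int_{\psi(0)}^\infty f'\big(\chi_{U_\psi};(0,x_d),(y,\psi(y))\big)\,dx_d .
\end{align*}
By Lemma~\ref{lem:density}, the first integrand decays rapidly in $x_d-\psi(0)$, and $|\ell(\psi;y)|\lesssim\ang y^{-N}$. When $\psi(0)=0$, let $\LL_1(\psi)$ be the first integral with an additional factor $x_d$. We identify $v\in\R^{d-1}$ with the linear function $y\mapsto v\cdot y$. The loop formula for $f$ shows that $\LL(v)=\ang v\,a(\nu)$, where $\nu=(v,-1)/\ang v$.

Let $\psi_0(0)=\psi_1(0)=0$, $\psi:=\psi_1-\psi_0$ and $\psi_\theta:=\psi_0+\theta\psi$. Then
\begin{gather}
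\LL(\psi_1)-\LL(\psi_0)=\int_0^1d\theta\int\ell(\psi_\theta;y)\,\psi(y)\,dy,\label{eq:had}\\
|\ell(\psi_1;y)-\ell(\psi_0;y)|\lesssim\ang y^{-N}\Big(|\psi(y)|+\int|\psi(z)|\ang z^{-N}\,dz\Big).\label{eq:lip}
\end{gather}
To obtain \eqref{eq:had}, differentiate $f(\chi_{U_{\psi_\theta}};x)$ in $\theta$, using Lemma~\ref{lem:density} and the continuity of $f'$ in $y$. For \eqref{eq:lip}, note that $\ell$ does not change when a constant is added to its first argument. We may thus replace $\psi_1$ by $\psi_1-\psi(y)$, so that both graphs pass through the same point above $y$. This moves the lower limit of integration by $|\psi(y)|$. The last estimate of Lemma~\ref{lem:density} controls the difference of the integrands.

\subsection{Localisation}

Let $\Omega$ be bounded and Lipschitz. Choose finitely many $\zeta\in C_c^\infty(\R^d)$ whose sum equals $1$ near $\partial\Omega$, such that near the support of each $\zeta$ we have $\Omega=U_\phi$ in suitable coordinates. Here $\phi$ is Lipschitz with compact support, and the symbol is rotated along with the coordinates. For $x\in\R^{d-1}$ put
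\[
v:=\nabla\phi,\qquad \zeta_0(x):=\zeta(x,\phi(x)),\qquad \psi_x(y):=L\big[\phi(x+y/L)-\phi(x)\big].
\]
By Lemma~\ref{lem:density},
\[
\tr h(A_{\Omega_L})-L^dc_d=\sum_\zeta\int_{LU_\phi}\zeta(z/L)\big[f(\chi_{LU_\phi};z)-f_\infty\big]\,dz+\mathcal O(L^{-N}).
\]
Substitute $z=(Lx,L\phi(x)+x_d)$ and expand $\zeta$ to first order in $x_d/L$. This gives
\begin{equation}\label{eq:local}
\tr h(A_{\Omega_L})=L^dc_d+L^{d-1}c_{d-1}+L^{d-2}\sum_\zeta(I_L+T_L)+\mathcal O(L^{d-3}),
\end{equation}
where
\[
I_L:=\int\partial_d\zeta(x,\phi(x))\,\LL_1(\psi_x)\,dx,\qquad T_L:=L\int\zeta_0(x)\big[\LL(\psi_x)-\LL(v(x))\big]\,dx .
\]
By Rademacher's theorem, $\psi_x\to v(x)$ locally uniformly for almost every $x$. So $I_L$ is bounded and converges to $\int\partial_d\zeta(x,\phi(x))\LL_1(v(x))\,dx$.

Define $m_v$ in the same way as $m_\tau$. We have $\psi_x(y)-v(x)\cdot y=\int_0^1y\cdot\big(v(x+ty/L)-v(x)\big)\,dt$. The square of this expression has integral $\mathcal O(\ang y^4m_v(1/L))$ in $x$. Hence \eqref{eq:had} and \eqref{eq:lip} yield
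\begin{equation}\label{eq:linear}
T_L=L\int dy\int_0^1dt\int\zeta_0(x)\,\ell(v(x);y)\;y\cdot\big(v(x+ty/L)-v(x)\big)\,dx+\mathcal O\big(Lm_v(1/L)\big).
\end{equation}
By \eqref{eq:lip}, the map $v\mapsto\ell(v;y)$ is Lipschitz with constant $\mathcal O(\ang y^{-N})$.

\subsection{The term $T_L$}

\emph{Dimension two.} Let $\Psi$ be the primitive of $\ell(\cdot\,;y)$ that vanishes at $0$. Then
\[
\ell(v;y)(v'-v)=\Psi(v')-\Psi(v)+\mathcal O\big(\ang y^{-N}|v'-v|^2\big).
\]
Insert this in \eqref{eq:linear}, and move the shift by $ty/L$ from $\Psi(v)$ to the Lipschitz function $\zeta_0$. We obtain $T_L=\mathcal O(1+Lm_v(1/L))$.

In a chart, $v$ is a Lipschitz function of $\tau$, and $x$ is a bi-Lipschitz function of arc length. We may make $\phi$ compactly supported by a smooth cut-off inside the chart. The inequality \eqref{eq:average}, applied to $v$, then gives $m_v(r)\lesssim m_\tau(r)+r^2$. Thus
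\begin{equation}\label{eq:planar}
T_L=\mathcal O\big(1+Lm_\tau(1/L)\big).
\end{equation}

\emph{Charts with $v\in H^{1/2}$.} Here $Lm_v(1/L)\to0$. The function $\zeta_0\,\ell(v;y)$ has $H^{1/2}$-norm $\mathcal O(\ang y^{-N})$. The difference quotients $L(v(\cdot+ty/L)-v)$ are $\mathcal O(|y|)$ in $H^{-1/2}$, and they converge there to $t(y\cdot\nabla)v$. By \eqref{eq:linear}, $T_L$ is bounded and
\[
T_L\longrightarrow\frac12\int\big\langle\zeta_0\,\ell(v;y),\,(y\cdot\nabla)^2\phi\big\rangle_{H^{1/2},H^{-1/2}}\,dy .
\]

\emph{Charts with $v\in BV$.} The Hessian $D^2\phi$ is a finite measure. By Taylor's formula, $L(\psi_x(y)-v(x)\cdot y)\,dx$ is the integral, with weight $(1-t)\,dt$ on $[0,1]$, of the translates of $(y\cdot\nabla)^2\phi$ by $-ty/L$. Using \eqref{eq:had} directly, we get $T_L=\int G_L(x_0):D^2\phi(dx_0)$, where
\[
G_L(x_0):=\int_0^1d\theta\int_0^1(1-t)\,dt\int y\otimes y\;\zeta_0(x)\,\ell\big(\theta\psi_x+(1-\theta)v(x);y\big)\,dy,\qquad x=x_0-ty/L .
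\]
The matrix $G_L$ is uniformly bounded, and hence so is $T_L$.

By the Federer--Vol'pert theorem \cite[Lemma~3.76, Thm.~3.78]{AFP}, $|Dv|$-almost every $x_0$ is a point of approximate continuity or an approximate jump point of $v$. At such a point, $\psi_{x_0}$ converges locally uniformly to a function $\phi_0$ that is linear, or linear on each of two half-spaces. The gradients converge in $L^1_{\rm loc}$. By \eqref{eq:lip}, $G_L(x_0)$ converges to the expression $G(x_0)$ obtained on replacing
\[
\zeta_0(x),\quad\psi_x,\quad v(x)\qquad\text{by}\qquad\zeta_0(x_0),\quad\phi_0(\cdot-ty)-\phi_0(-ty),\quad\nabla\phi_0(-ty).
\]
Dominated convergence gives $T_L\to\int G:D^2\phi$.

Together with \eqref{eq:local}, the last two cases prove Theorem~\ref{thm:highd} for entire $h$, with $c_{d-2}=\sum_\zeta\lim_{L\to\infty}(I_L+T_L)$.

\subsection{Smooth test functions}

Let $\sigma$ be real and $h\in C_c^\infty(\R)$ with $h(0)=0$. Since $\|h^\lambda(A_{\Omega_L})\|_1\le|\lambda|\,\|A_{\Omega_L}\|_1$, we have
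\[
\tr h(A_{\Omega_L})=\int\hat h(\lambda)\tr h^\lambda(A_{\Omega_L})\,d\lambda .
\]
By Lemma~\ref{lem:density}, the two leading coefficients for $h^\lambda$ and all constants in the preceding estimates grow at most polynomially in $\lambda$, while $\hat h$ decays rapidly. Integrating \eqref{eq:local} and \eqref{eq:planar} against $\hat h$ proves the first assertion of Theorem~\ref{thm:smooth}.

Under the hypotheses of its second assertion, or those of Theorem~\ref{thm:highd}, the quantity
\[
L^{2-d}\Big(\tr h^\lambda(A_{\Omega_L})-L^dc_d(h^\lambda)-L^{d-1}c_{d-1}(h^\lambda)\Big)
\]
is bounded by a polynomial in $|\lambda|$, uniformly in $L$. For each $\lambda$ it converges to $c_{d-2}(h^\lambda)$, by Theorem~\ref{thm:main}, Theorem~\ref{thm:rect}(b) or the previous subsection. Dominated convergence completes the proof of both theorems. \qed

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

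\bibitem{Ba} G.~Baxter, \emph{A combinatorial lemma for complex numbers}. Ann. Math. Statist. \textbf{32}: 901--904, 1961.

\bibitem{BG} M.~van den Berg and K.~Gittins, \emph{On the heat content of a polygon}. arXiv:1504.04165.

\bibitem{BESW} C.~Berthiere, B.~Estienne, J.-M.~St\'ephan, and W.~Witczak-Krempa, \emph{Geometric expansion of fluctuations and average shadows}. arXiv:2408.08364.

\bibitem{DM} P.~De Fazio and M.~Miranda Jr, \emph{Heat content asymptotics for sets with positive reach}. arXiv:2507.23427.

\bibitem{Di} A.~Dietlein, \emph{Full Szeg\H o-type trace asymptotics for ergodic operators on large boxes}. Comm. Math. Phys., 2018. arXiv:1710.00201.

\bibitem{Du} P.~L.~Duren, \emph{Theory of $H^p$ Spaces}. Academic Press, 1970.

\bibitem{Fo} H.~F\"ollmer, \emph{Calcul d'It\^o sans probabilit\'es}. S\'eminaire de Probabilit\'es XV, Lecture Notes in Math. \textbf{850}: 143--150, 1981.

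\bibitem{Ga} B.~Galerne, \emph{Computation of the perimeter of measurable sets via their covariogram. Applications to random sets}. Image Anal. Stereol. \textbf{30}: 39--51, 2011.

\bibitem{Kac} M.~Kac, \emph{Toeplitz matrices, translation kernels and a related problem in probability theory}. Duke Math. J. \textbf{21}: 501--509, 1954.

\bibitem{KR} M.~Kiderlen and J.~Rataj, \emph{Dilation volumes of sets of finite perimeter}. arXiv:1708.09191.

\bibitem{Pf} B.~Pfirsch, \emph{A Szeg\H o limit theorem for translation-invariant operators on polygons}. arXiv:1807.04714.

\bibitem{Ro} R.~Roccaforte, \emph{Asymptotic expansions of traces for certain convolution operators}. Trans. Amer. Math. Soc. \textbf{285}: 581--602, 1984.

\bibitem{RV} F.~Russo and P.~Vallois, \emph{The generalized covariation process and It\^o formula}. Stochastic Process. Appl. \textbf{59}: 81--104, 1995.

\bibitem{SW} R.~Schneider and W.~Weil, \emph{Stochastic and Integral Geometry}. Springer, 2008.

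\bibitem{So} A.~V.~Sobolev, \emph{On the Szeg\H o formulas for truncated Wiener--Hopf operators}. arXiv:1801.02520.

\bibitem{Sv} A.~M.~Svane, \emph{Estimation of intrinsic volumes from digital grey-scale images}. arXiv:1309.3842.

\bibitem{W60} H.~Widom, \emph{A theorem on translation kernels in $n$ dimensions}. Trans. Amer. Math. Soc. \textbf{94}: 170--180, 1960.

\bibitem{W80} H.~Widom, \emph{Szeg\H o's limit theorem: the higher-dimensional matrix case}. J. Funct. Anal. \textbf{39}: 182--198, 1980.

\bibitem{W85} H.~Widom, \emph{Asymptotic Expansions for Pseudodifferential Operators on Bounded Domains}. Lecture Notes in Math. \textbf{1152}, Springer, 1985.

\end{thebibliography}

\end{document}
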